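\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}

\newtheoremstyle{claimstyle}{}{}{}{}{\scshape}{.}{.5em}{}
\theoremstyle{claimstyle}
\newtheorem{clm}{Claim}
\newtheorem{case}{Case}
\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem*{tm*}{Theorem}
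\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}

\begin{document}

\title{Solidity and universality via the solid core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schlutzenberg's theorem that every $k$-sound,
$(k,\om_1+1)$-iterable premouse is $(k+1)$-solid and $(k+1)$-universal.
The proof is a single comparison, between a minimal counterexample and its
solid core. It uses no Dodd-Jensen property, no stacks of iteration trees,
no Dodd-soundness and no condensation. As in the original theorem, premice
have Mitchell-Steel indexing and may carry extenders of superstrong type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and goals}

Constructions of mice repeatedly replace a premouse by its core. Solidity
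and universality are what make this operation well behaved. The classical
proof of these properties (\cite[\S8]{fsit}, \cite[\S5]{outline},
\cite{ssz}) compares a premouse $M$ with a phalanx formed from $M$ and one of
its hulls. Unwanted outcomes are excluded by the weak Dodd-Jensen property
\cite{wdj}, and a strategy with that property is obtained from iterability
for stacks of normal trees.

Schlutzenberg \cite{fsfni} proved that iterability for single normal trees
is enough. His argument is the only one we know of, and it has five
ingredients:
\begin{enumerate}[label=(\roman*),noitemsep]
\item an induction along a mouse order, whose wellfoundedness comes from the
realization of stacks of finite trees in normal trees
\cite[Theorem 9.6]{stacks};
\item the theory of finite supports of iteration trees;
\item a form of the theorem that a mouse finitely generated above its
projectum is an iterate of its core, which in turn rests on Dodd-soundness
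and on the Dodd decomposition of iteration maps;
\item the condensation theorem \cite[Theorem 5.2]{inheriting};
\item a comparison in which a hull of $M$ is carried along with $M$.
\end{enumerate}

Our goal is to show that, with a different choice of hull, a version of (v)
suffices by itself. The hull in \cite{fsfni} is a solidity witness for the
standard parameter. This creates two difficulties: iteration maps are not yet
known to preserve that parameter, and little is known about the fine
structure of the witness and its images. We use instead the hull generated by
the least pair $(z,\zeta)$ whose theory is missing from $M$. This pair is
preserved by all iteration maps, and minimizing it over all counterexamples
gives us the fine structure of the hull by an elementary argument.

\subsection{Results}

\begin{tm*}[Solidity and universality, \ref{thm:main}]
Let $k<\om$. If a premouse is $k$-sound and $(k,\om_1+1)$-iterable, then it
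is $(k+1)$-solid and $(k+1)$-universal.
\end{tm*}

This is \cite[Theorem 14.1]{fsfni}, the central theorem of that paper, in the
same generality: superstrong extenders are allowed and the background theory
is ZF. Condensation from normal iterability then follows just as it does
there; see \S\ref{sec:conclusion}. We do not reprove the theorems of
\cite{fsfni} on Dodd-soundness and projectum-finite generation, which are no
longer needed for solidity. No result of \cite{fsfni} is assumed below.

\subsection{Notation and terminology}

Premice and $k$-maximal trees are as in \cite{fsit} and \cite{outline}, with
superstrong extenders admitted as in \cite[\S1.1]{inheriting}. Fine structure
follows \cite[\S5]{hodx}; solidity does not include universality. We write
$N|\alpha$ for the initial segment of $N$ of height $\alpha$, and
$N||\alpha$ for its passive version. A \emph{premouse extender} is the active
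extender $F^N$ of some premouse $N$. Its index is $\lh(F^N)$ and its natural
length is $\nu(F^N)$. Definability always allows parameters.

\subsubsection{Fine structure}

For $k$-sound $N$, let $N^k$ be the $k$th reduct. This is
$\mathfrak{C}_0(N)$ if $k=0$, and otherwise it is $N||\rho_k^N$ with the
$k$th master code as an amenable predicate. For elements of $N^k$,
$\rSigma_{k+1}$ statements over $N$ in the parameter $\vec p_k^{\,N}$
translate into $\Sigma_1$ statements over $N^k$, and conversely. Each
$\Sigma_1$-elementary substructure of $N^k$ collapses to the reduct of a
unique $k$-sound premouse. Moreover, $k$-embeddings correspond to cofinal
$\Sigma_1$-elementary maps of reducts, and $\Ult_k$ corresponds to the
$\Sigma_0$ ultrapower of the reduct. The \emph{levels} of $N^k$ are its
proper initial segments in the $\mathcal S$-hierarchy, with predicates
restricted. Every true $\Sigma_1$ statement is verified at some level.

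For finite $q\sub\rho_k^N$ and $\om\leq\beta\leq\rho_k^N$, let
$\Hull^N(q,\beta)$ be the $\Sigma_1$ hull of $q\cup\beta$ in $N^k$, and let
\[ \Th^N(q,\beta)=\{(\varphi,\vec\xi\,)\in\om\times\beta^{<\om}\mid
\varphi\text{ is }\Sigma_1\text{ and }N^k\models\varphi(\vec\xi,q)\}. \]
For a set $t$ of such statements, $t\rest\gamma$ is
$t\cap(\om\times\gamma^{<\om})$. By diagonalization, $\Th^N(q,\beta)$ never
belongs to the premouse obtained by collapsing $\Hull^N(q,\beta)$.

We abbreviate $\rho_{k+1}^N$ and $p_{k+1}^N$ by $\rho^N$ and $p^N$. Thus
$\rho^N$ is the least $\beta$ such that $\Th^N(q,\beta)\notin N$ for some
$q$, and $p^N$ is the least such $q$. We call $q=\{q_0>\dots>q_{n-1}\}$
\emph{solid} if $\Th^N(\{q_0,\dots,q_{i-1}\},q_i)\in N$ for all $i<n$. The
premouse $N$ is \emph{$(k+1)$-solid} if $p^N$ is solid, and
\emph{$(k+1)$-universal} if the premouse obtained by collapsing
$\Hull^N(p^N,\rho^N)$ includes $\pow(\rho^N)\cap N$.

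\subsubsection{Ultrapowers and iteration trees}

An \emph{abstract iteration of degree $n$} is a linear iteration by
$n$-ultrapowers, with direct limits at limits and with wellfounded models.
Its extenders are only required to be short and weakly amenable to the
models to which they apply. The last model, an \emph{abstract iterate}, is an
$n$-sound premouse, and the iteration map is an $n$-embedding. The default
degree is $k$. A weakly amenable extender is \emph{close} to $N$ if each of
its component measures is $\rSigma_1$ over $N$.

We use the copying construction, in the version for $n$-lifting maps (maps
preserving $\rSigma_{n+1}$ truth upward; see \cite[\S2]{inheriting}), and
three further standard facts.

\begin{fact}[{\cite[\S4]{fsit}}]\label{fact:close}
Suppose that $N'$ is an abstract degree $n$ iterate of $N$, by extenders
which are close to their models and have critical points $\geq\mu$. Then
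every subset of $\mu$ which is $\rSigma_{n+1}$ over $N'$ is $\rSigma_{n+1}$
over $N$.
\end{fact}

\begin{fact}[The initial segment condition]\label{fact:isc}
If $E$ and $F^N$ are premouse extenders, $\nu(E)<\nu(F^N)$ and
$E\rest\nu(E)=F^N\rest\nu(E)$, then $E\rest\nu(E)\in N$.
\end{fact}

A tree is \emph{essentially $k$-maximal} if it obeys the rules for
$k$-maximal trees, except that the natural lengths of its extenders, rather
than their indices, are required to be non-decreasing.

\begin{fact}[{\cite[\S2]{hodx}}]\label{fact:ess}
A $(k,\om_1+1)$-iterable premouse has an $(\om_1+1)$-strategy for essentially
$k$-maximal trees.
\end{fact}

For the last fact, one deletes each extender which is followed at some later
stage by one of smaller index. What remains is a $k$-maximal tree.

\section{Proof outline}

Let $H^N$, the \emph{solid core} of $N$, be the collapsed hull of the least
pair $(z^N,\zeta^N)$ whose theory is not in $N$. Then $N$ is solid and
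universal exactly when $\rho^N=\zeta^N$ and $H^N$ has the same subsets of
$\zeta^N$ as $N$. We call this \emph{good}. Let $M$ be a counterexample with
$(z^M,\zeta^M)$ least. We show that no abstract iterate $N$ of $M$ is good,
while the solid core of each such $N$ is good and has projectum $\zeta^N$.

We compare $M$ with itself by least disagreement, with one added rule.
Whenever both sides hold non-dropping iterates of $M$ with the same solid
core, and the comparison has not yet passed their ordinal $\zeta$, one
designated side replaces its model by that solid core. The rule applies at
the very first stage, so the comparison begins like the classical phalanx
comparison.

The comparison terminates, and yet it has no possible outcome. It cannot end
with a non-dropping iterate of $M$ on both sides, because the added rule
would have intervened. This takes the place of Dodd-Jensen. It cannot end
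with such an iterate on just one side, because the last model on the other
side has the wrong fine structure. The two sides cannot both drop, for the
usual reason. In the one case left, the theory generating a solid core $H^N$
turns out to belong to $N$, which is absurd.

\begin{rem}
Several of our tools are due to others. The pair $(z,\zeta)$ and its
preservation under ultrapowers are Schlutzenberg's \cite[\S2]{extmax}, and
solid cores occur in \cite[\S5]{inheriting}. Lemma \ref{lem:witness} is a
form of the generalized witness lemma \cite[\S1.12]{imlc}. We include proofs
of both preservation results. Moving a phalanx upward during a comparison is
an idea of Schlutzenberg \cite{inheriting,fsfni} and of Steel \cite{acpfmp},
with a precursor in Schindler \cite{cmfali}. The anomalous case goes back to
\cite{ssz}. From \cite{fsfni} we borrow the methods for handling superstrong
and anomalous extenders, and the calculations concerning an extender indexed
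at the exchange ordinal (Lemma \ref{lem:iterates}(3) and Claim
\ref{clm:after}). The new points are the choice of counterexample, the
transfer of goodness in Lemmas \ref{lem:pullback} and \ref{lem:iterates}(1),
and the rule of comparison together with its analysis.
\end{rem}

\section{Fine structural preliminaries}\label{sec:prelim}

Fix $k<\om$. All premice in this section are $k$-sound. None is assumed to be
iterable.

\begin{dfn}
A \emph{pair} for $N$ is $(q,\beta)$, where
$q=\{q_0>\dots>q_{n-1}\}\sub\rho_k^N$, $\om\leq\beta\leq\rho_k^N$, and
$\beta\leq q_i$ for all $i<n$. We wellorder pairs by comparing the sequences
$(q_0,\dots,q_{n-1},\beta)$ lexicographically, with proper initial segments
coming first. The pair $(q,\beta)$ is \emph{critical} if $\beta$ is a limit
ordinal and is the least $\gamma\geq\om$ with $\Th^N(q,\gamma)\notin N$.

Let $(z^N,\zeta^N)$ be the least pair whose theory $t^N=\Th^N(z^N,\zeta^N)$
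is not in $N$. The \emph{solid core} $H^N$ is the premouse obtained by
collapsing $\Hull^N(z^N,\zeta^N)$, and $\pi^N:H^N\to N$ is the uncollapse. We
say that $N$ is \emph{good} if $\rho^N=\zeta^N$ and
$\pow(\zeta^N)\cap N\sub H^N$.
\end{dfn}

This hull is cofinal in $N^k$, since otherwise $t^N$ could be read off a
single level. So $\pi^N$ is a $k$-embedding. It is the identity on $\zeta^N$,
so $H^N||\zeta^N=N||\zeta^N$ and $t^N$ is $\rSigma_{k+1}$ over $H^N$.

\begin{lem}\label{lem:basic}\
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $(z^N,\zeta^N)$ is the unique critical pair $(q,\beta)$ with $q$ solid.
\item $\rho^N\leq\zeta^N$. Equality holds iff $N$ is $(k+1)$-solid, and then
$z^N=p^N$. Hence $N$ is good iff it is $(k+1)$-solid and $(k+1)$-universal.
\item $N$ is $(k+1)$-sound iff $\Hull^N(z^N,\zeta^N)=N^k$. In particular, if
$N$ is not good then $\zeta^N<\rho_k^N$.
\end{enumerate}
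\end{lem}
\begin{proof}
(1) A pair $(q,\gamma+1)$ has a theory equivalent to that of the smaller pair
$(q\cup\{\gamma\},\gamma)$. So $\zeta^N$ is a limit, and minimality gives the
other properties. Conversely, let $(q,\beta)$ be critical with $q$ solid. The
theory of any smaller pair can be computed from a solidity witness for $q$,
or from $\Th^N(q,\gamma)$ for some $\gamma<\beta$. So it is in $N$.

(2) The inequality is clear. The pair $(p^N,\rho^N)$ is critical, so by (1)
it is $(z^N,\zeta^N)$ if $N$ is solid. If $\rho^N=\zeta^N$, then the two
minimality requirements give $p^N=z^N$, which is solid.

(3) Suppose that the hull is all of $N^k$. Each $\Th^N(q,\gamma)$ with
$\gamma<\zeta^N$ can then be computed from some $\Th^N(z^N,\gamma')$ with
$\gamma'<\zeta^N$. So $\rho^N=\zeta^N$. Both directions now follow from (2).
\end{proof}

\begin{lem}\label{lem:witness}
Suppose that $t=\Th^N(q,\gamma)\in N$. For $\varphi,\psi\in t$, write
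$\varphi\prec\psi$ if some level verifies $\varphi$ but not $\psi$.
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item If $\Hull^N(q,\gamma)$ is cofinal in $N^k$, then its transitive
collapse is in $N^k$.
\item If $j:N\to N'$ is a $k$-embedding, then $t'=\Th^{N'}(j(q),j(\gamma))$
is a $j(\prec)$-initial segment of $j(t)$, and $t'\in N'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $N^k$ has no cardinal above $\gamma$. Given a level $S$ in
the hull, choose a larger level in the hull containing a surjection from
$\gamma$ onto $S$. In the larger level, take the least surjection onto $S$
whose domain is the least possible ordinal. It is in the hull and its domain
is at most $\gamma$. So the hull includes $S$. Thus the hull is all of $N^k$,
contradicting $t\in N$. Therefore $\gamma^{+N}<\rho_k^N$, and the collapse
can be decoded from $t$ in $N|\gamma^{+N}$, a model of $\mathrm{ZF}^-$.

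(2) We have $t'\sub j(t)$, because the statement that $t$ contains all the
relevant truths is $\Pi_1$. Also, ``$\varphi\prec\psi$'' is itself a
$\Sigma_1$ statement, so $\prec$ can be read off $t$. If $\varphi\in t'$ and
$\psi\in j(t)\setminus t'$, then this statement is true in $N'$, so it
belongs to $j(t)$. Hence $t'$ is an initial segment. If $\Hull^N(q,\gamma)$
is bounded, then one level verifies all of $t$, and $t'=j(t)$. Otherwise, by
(1), $\prec$ has a rank function in $N^k$. Then $j(\prec)$ is a prewellorder,
and all its initial segments are in $N'$.
\end{proof}

\begin{lem}[Preservation]\label{lem:pres}
Let $j:N\to N'$ be an abstract iteration map. If $(q,\beta)$ is critical for
$N$ and $\beta<\rho_k^N$, then $(j(q),\sup j``\beta)$ is critical for $N'$.
Hence, if $\zeta^N<\rho_k^N$, then
\[ z^{N'}=j(z^N),\qquad \zeta^{N'}=\sup j``\zeta^N,\qquad
\rho^{N'}\leq\sup j``\rho^N. \]
If moreover $j$ is the identity on $\zeta^N$, then $H^{N'}=H^N$ and
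$\pi^{N'}=j\circ\pi^N$.
\end{lem}
\begin{proof}
Let $t=\Th^N(q,\beta)$ and $t'=\Th^{N'}(j(q),\sup j``\beta)$. By Lemmas
\ref{lem:basic}(1) and \ref{lem:witness}(2), it is enough to show that
$t'\notin N'$. We use induction on the length of the iteration. At a limit
stage, if $t'\in N'$ then $t'$ has a preimage in an earlier model, and a
restriction of this preimage is the corresponding theory of that model. So we
may assume that $N'=\Ult_k(N,E)$. Let $\kappa=\crit(E)$. If
$\beta\leq\kappa$, then $t'=t\notin N'$ by weak amenability.

Suppose that $\kappa<\beta$ and $t'=j(f)(a)$, where $f\in N^k$ and each
$f(u)\sub\om\times\beta^{<\om}$. Then $\varphi\in t$ iff $\varphi\in f(v)$
for $E_a$-almost all $v$. Let
\[ Z=\{(u,\gamma)\mid\gamma<\beta\text{ and }f(u)\rest\gamma\sub f(v)
\text{ for }E_a\text{-almost all }v\}. \]
For fixed $u$, the sets $\{v\mid f(u)\rest\gamma\sub f(v)\}$ decrease as
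$\gamma$ grows. So $N$ can list all these sets, for all $u$ and $\gamma$, in
length $\kappa$. By weak amenability, $Z\in N$. We get a contradiction by
showing that
\[ t=\bigcup\{f(u)\rest\gamma\mid(u,\gamma)\in Z\}. \]
The right side is clearly included in $t$. Conversely, let
$\varphi\in t\rest\gamma$, where $\om\leq\gamma<\beta$. By Lemma
\ref{lem:witness}(2), for almost all $u$ the set $f(u)\rest\gamma$ is an
initial segment of $t\rest\gamma$ containing $\varphi$. If it is all of
$t\rest\gamma$ for almost all $u$, then $(u,\gamma)\in Z$ for any such $u$.
Otherwise fix $u$ for which it is a proper initial segment containing
$\varphi$. One level verifies all of $f(u)\rest\gamma$, so
$j(f(u)\rest\gamma)\sub t'$. This says that $(u,\gamma)\in Z$.
\end{proof}

The next two proofs use the following observation. Let $j:N\to N'$ be a
$k$-embedding, let $\zeta$ be an $N$-cardinal, and suppose that
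$\Hull^N(q,\zeta)$ is cofinal. Then:
\begin{itemize}
\item[($*$)] Every element of $\Hull^{N'}(j(q),\sup j``\zeta)$ has the form
$j(g)(\xi)$, where $g\in\Hull^N(q,\zeta)$ is a function whose domain is an
ordinal below $\zeta$.
\end{itemize}
Indeed, the element is defined from $j(q)$ and ordinals below some
$j(\beta)$, $\beta<\zeta$, at a level $j(S)$ with $S\in\Hull^N(q,\zeta)$. Let
$g$ evaluate the same definition in $S$, coding tuples from $\beta$ by
ordinals.

\begin{lem}\label{lem:pullback}
If some abstract iterate of $N$ is good, then $N$ is good.
\end{lem}
\begin{proof}
Let $j:N\to N'$ be the iteration map, with $N'$ good. Write $\zeta=\zeta^N$
and $\zeta'=\zeta^{N'}$. We may assume that $\zeta<\rho_k^N$. If
$\rho^N<\zeta$, then $\rho^{N'}\leq j(\rho^N)<\zeta'$ by Lemma
\ref{lem:pres}. So $\zeta=\rho^N$, which is an $N$-cardinal.

Let $A\in\pow(\zeta)\cap N$. Since $N'$ is good, ($*$) gives
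$g\in\Hull^N(z^N,\zeta)$, with domain $\beta<\zeta$, such that some value of
$j(g)$ agrees with $j(A)$ below $\zeta'$. Put $A_\xi=g(\xi)\cap\zeta$. The
sequence $\langle A_\xi\rangle_{\xi<\beta}$ is in $H^N$. By elementarity, for
each $\gamma<\zeta$ some $A_\xi$ agrees with $A$ below $\gamma$. Let
\[ Y=\{\min(A_\xi\mathbin\triangle A_\eta)\mid
\xi,\eta<\beta\text{ and }A_\xi\neq A_\eta\}. \]
The set of $(\xi,\eta)$ with $\min(A_\xi\mathbin\triangle A_\eta)\in A$ is a
subset of $\beta^2$ in $N$, so it is in $N||\zeta\sub H^N$. Thus $Y$ and
$A\cap Y$ are in $H^N$. Two of the sets $A_\xi$ which agree on
$Y\cap(\gamma+1)$ agree on all of $\gamma+1$. Hence $\gamma\in A$ iff
$\gamma\in A_\xi$ for some $\xi$ such that $A_\xi$ agrees with $A$ on
$Y\cap(\gamma+1)$. So $A\in H^N$.
\end{proof}

\begin{lem}\label{lem:iterates}
Suppose that $\zeta=\zeta^M<\rho_k^M$, and that $H=H^M$ is good with
$\rho^H=\zeta$. Let $j:M\to N$ be an abstract iteration map. Then:
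\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
\item $H^N$ is good, and its projectum is $\zeta^N$.
\item $\zeta^N$ is an $N$-cardinal iff $\zeta$ is an $M$-cardinal.
\item If $N|\zeta^N$ is active, then $\zeta^N=j(\zeta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $H'=H^N$ and $\zeta'=\zeta^N=\sup j``\zeta$, and let $\pi^M(r)=z^M$.

(1) By Lemma \ref{lem:pres}, $i=(\pi^N)^{-1}\circ j\circ\pi^M$ is a
$k$-embedding from $H$ to $H'$. It agrees with $j$ on $\zeta$, and $H'$ is
generated by $i(r)\cup\zeta'$. For $\om\leq\gamma<\zeta$ we have
$\Th^H(r,\gamma)\in H$, so $\Th^{H'}(i(r),i(\gamma))\in H'$ by Lemma
\ref{lem:witness}. Hence $\rho^{H'}=\zeta'$. By the same lemma, $q=i(p^H)$ is
solid in $H'$.

Let $A\in\pow(\zeta')\cap H'$. By ($*$), $A=i(g)(\xi)$ for some $g\in H$ with
domain $\beta<\zeta$. Since $H$ is good, there is $G\in\Hull^H(p^H,\zeta)$
with
\[ G\cap\zeta^2=\{(\eta,\gamma)\in\beta\times\zeta\mid\gamma\in g(\eta)\}. \]
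Then $A=\{\gamma<\zeta'\mid(\xi,\gamma)\in i(G)\}$. So the collapse of
$\Hull^{H'}(q,\zeta')$ includes $\pow(\zeta')\cap H'$. It follows that
$\Th^{H'}(q,\zeta')\notin H'$. By Lemma \ref{lem:basic}(1),
$(z^{H'},\zeta^{H'})=(q,\zeta')$, and $H'$ is good.

(2) If $\delta<\zeta<\delta^{+M}$, then
$j(\delta)<\zeta'\leq j(\zeta)<j(\delta)^{+N}$. If $\zeta$ is a limit
cardinal, then so is $\zeta'$. If $\zeta$ is a successor cardinal, then $j$
is continuous at $\zeta$, so $\zeta'=j(\zeta)$.

(3) In each model of the iteration, either its ordinal $\zeta$ is the image
of the original one, or it has a limit cardinal as its cofinality there. This
is an induction. An ultrapower map continuous at the current $\zeta$
preserves both alternatives. A discontinuous one leaves the new $\zeta$ with
cofinality equal to the critical point. In a direct limit, $\zeta$ is the
image of all sufficiently late earlier ones.

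Now suppose that $N|\zeta'$ has active extender $F$, and let
$\kappa=\crit(F)$. By (1), $\zeta'$ is an $H'$-cardinal. So the cardinals of
$N||\zeta'$ are cardinals of $H'$, hence of $N$, and $F$ is total over $N$.
Its index $\zeta'$ therefore has cofinality $\kappa^{+N}$ in $N$. So the
first alternative holds.
\end{proof}

\section{Solidity and universality}

\subsection{The main argument}

\begin{tm}[Solidity and universality]\label{thm:main}
Let $k<\om$. If a premouse is $k$-sound and $(k,\om_1+1)$-iterable, then it
is $(k+1)$-solid and $(k+1)$-universal.
\end{tm}
\begin{proof}
Suppose that some such premouse is not good. Passing to HOD relative to this
premouse and a strategy for it, we may assume ZFC. Goodness is first order
and elementary substructures inherit iterability, so there is a countable
counterexample. Let $M$ be a countable counterexample with $(z^M,\zeta^M)$
least possible. Let $\Sigma$ be a strategy for $M$ as in Fact \ref{fact:ess}.

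\begin{clm}\label{clm:H}
$H^M$ is good, and its projectum is $\zeta^M$.
\end{clm}
\begin{proof}
Write $H,z,\zeta$ for $H^M,z^M,\zeta^M$, and let $\pi^M(r)=z$. The premouse
$H$ is iterable, by copying. It is generated by $r\cup\zeta$, so
\[ (z^H,\zeta^H)\leq(r,\zeta)\leq(z,\zeta). \]
If the first inequality is strict, then $H$ is good by the choice of $M$.
Otherwise $H$ is $(k+1)$-sound by Lemma \ref{lem:basic}(3), so again it is
good.

Let $\rho=\rho^H$, and suppose that $\rho<\zeta$. Choose
$\beta\in(\rho,\zeta)$ such that $p^H\in X=\Hull^H(r,\beta)$. The theory
$\Th^H(r,\beta)=\Th^M(z,\beta)$ is in $M$, and it computes $\Th^H(p^H,\rho)$.
The latter is not in $H$, hence not in $M||\zeta$. So $\zeta<\rho^{+M}$.
Since $\pi^M$ preserves cardinals and is the identity on $\zeta$, we get
$\zeta\leq\rho^{+H}$.

As $H$ is good and $\rho\in X$, we have $\pow(\rho)\cap H\sub X$. Hence
$\zeta\sub X$, so $X=H^k$. By Lemma \ref{lem:witness}(1), applied to
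$\Th^M(z,\beta)$, we get $H^k\in M$. But then $t^M\in M$, a contradiction.
\end{proof}

By Lemmas \ref{lem:pullback} and \ref{lem:iterates}, every abstract iterate
$N$ of $M$ has the following properties:
\begin{enumerate}[label=(I\arabic*),noitemsep]
\item $N$ is not good, and so is not $(k+1)$-sound.
\item $H^N$ is good, with projectum $\zeta^N$.
\item $\zeta^N$ is an $N$-cardinal iff $\zeta^M$ is an $M$-cardinal.
\end{enumerate}
We refer to the two possibilities in (I3) as the \emph{cardinal case} and the
\emph{non-cardinal case}. In the non-cardinal case, (I2) shows that $\zeta^N$
is the cardinal successor in $H^N$ of $\mathrm{card}^N(\zeta^N)$.

\medskip
We now construct padded trees $\Uu$ and $\Tt$, with models $P_\alpha$ and
$Q_\alpha$, starting from $P_0=Q_0=M$ at degree $k$. We write $\Xx$ for
either tree and $X_\alpha$ for its models. At a stage $\alpha$, a tree either
\emph{moves} or \emph{pads}. If it pads, its model and degree are unchanged
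and $\alpha$ is the predecessor of $\alpha+1$. Each move has an
\emph{exchange ordinal}. The tree $\Tt$ moves only by using extenders, while
$\Uu$ can also move by a \emph{hull step}. A node, or the branch leading to
it, is \emph{pure} if that branch has no hull step and no drop in model or
degree. The model at a pure node is an abstract iterate of $M$.

Each stage $\alpha$, unless it is final, is assigned ordinals
$\iota_\alpha\leq\lambda_\alpha$. There are three cases.

\begin{case}[Hull stage]
The node $\alpha$ is pure in both trees, $H^{P_\alpha}=H^{Q_\alpha}$, and,
writing $\zeta$ for the common value of $\zeta^{P_\alpha}$ and
$\zeta^{Q_\alpha}$,
\begin{equation}\label{eq:rule}
\text{for each }\beta<\alpha\text{ there is a }P_\alpha\text{-cardinal }\theta
\text{ with }\iota_\beta\leq\theta<\zeta.
\end{equation}
Then $\Tt$ pads and $\Uu$ takes a hull step. This means that
$P_{\alpha+1}=H^{P_\alpha}$, at degree $k$, that $\alpha$ is the predecessor
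of $\alpha+1$, and that the exchange ordinal is $\zeta$. Put
$\lambda_\alpha=\zeta$ and $\iota_\alpha=\mathrm{card}^{P_\alpha}(\zeta)$.
\end{case}

\begin{case}[Final stage]
Case 1 fails, and one of $P_\alpha,Q_\alpha$ is an initial segment of the
other. The construction stops.
\end{case}

\begin{case}[Extender stage]
Otherwise. Let $\lambda_\alpha$ be least such that
$P_\alpha|\lambda_\alpha\neq Q_\alpha|\lambda_\alpha$. The exchange ordinal
of a premouse extender $E$ is $\nu(E)$. Let $\iota_\alpha$ be the least
exchange ordinal among the one or two extenders indexed at $\lambda_\alpha$.
A tree uses its extender indexed at $\lambda_\alpha$ if it has one with
exchange ordinal $\iota_\alpha$, and pads otherwise.
\end{case}

Extenders are applied by the usual rules. Suppose that $\Xx$ uses $E$ at
$\alpha$, and let $\kappa=\crit(E)$. The predecessor of $\alpha+1$ is the
least $\beta$ at which $\Xx$ moves with exchange ordinal $>\kappa$. We set
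$X_{\alpha+1}=\Ult_n(X^*,E)$, where $(X^*,n)$ is largest, up to $X_\beta$ and
its degree, such that $X^*\ins X_\beta$, $E$ measures $\pow(\kappa)\cap X^*$,
and $\kappa<\rho_n^{X^*}$. At limits, $\Tt$ follows $\Sigma$, and the
branches of $\Uu$ are supplied by Claim \ref{clm:iter}. A branch of $\Uu$ has
at most one hull step, which precedes all of its drops.

As in the classical proof, there is an anomalous situation. In the
non-cardinal case, let $\beta$ be a hull stage, $\delta=\iota_\beta$ and
$R=P_\beta|\lambda_\beta$. If $R$ is active of type 3, then $\nu(F^R)=\delta$,
and an extender with critical point $\delta$ is applied to $R$ although
$\delta=\rho_0^R$. We then form the $\Sigma_0$ ultrapower without squashing,
and call its degree $-1$. We keep doing so along a branch until it drops in
model again; the later critical points are below the image of $\delta$. If
$h:R\to P_\alpha$ is the resulting map, then the active extender $E$ of
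$P_\alpha$ is given by
\begin{equation}\label{eq:anom}
A\in E_a\iff a\in h\big(i_{F^R}(A)\cap[\delta]^{<\om}\big),
\qquad\text{for }a\in[h(\delta)]^{<\om}.
\end{equation}
We call $E$ \emph{anomalous}. Its exchange ordinal is defined to be
$h(\delta)$, the largest cardinal of $P_\alpha$. It is the extender of the
ultrapower by $F^R$ followed by the ultrapowers making up $h$. So it is
weakly amenable, it coheres with $P_\alpha$, and its generators lie below
$h(\delta)\leq i_E(\crit(E))$. However, $P_\alpha$ is not a premouse, because
it does not contain the proper initial segment $F^R\rest\delta$ of $E$. All
other models of the two trees are premice.

The next five claims say that hull steps do not disturb the standard
properties of a comparison. They are proved in \S\ref{sec:routine}.

\begin{clm}[Normality]\label{clm:normal}\
\begin{enumerate}[label=(\arabic*),noitemsep]
\item The ordinals $\iota_\alpha$ are non-decreasing and take each value only
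finitely often. The exchange ordinals of each tree are non-decreasing.
\item Suppose that $\Xx$ moves at $\beta$ with exchange ordinal $\nu$. Let
$\nu^*\leq\lambda_\beta$ be the least ordinal $\geq\nu$ which is a cardinal
or the height of $X_{\beta+1}$. Then every later $X_\alpha$ agrees with
$X_\beta$ below $\nu^*$, and has $\nu^*$ as a cardinal or as its height. In
particular, the prescribed ultrapowers make sense.
\item If $\beta\leq\alpha$, and $\mu<\lambda_\gamma$ whenever $\Xx$ moves at
$\gamma\in[\beta,\alpha)$, then $\pow(\mu)\cap X_\alpha\sub X_\beta$. In
particular, if $\Xx$ uses a premouse extender $E$, then $E\rest\nu(E)$ is in
no later model of $\Xx$.
\item No premouse extender is used in both trees.
\end{enumerate}
\end{clm}

\begin{clm}[Iterability]\label{clm:iter}
Branches of $\Uu$ can be chosen at all limit stages $\leq\om_1$ so that each
drops only finitely often and all models are wellfounded.
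\end{clm}

\begin{clm}[Closeness]\label{clm:close}
Every extender of $\Tt$ is close to the model to which it is applied. In the
cardinal case, so is every extender of $\Uu$.
\end{clm}

A \emph{tail map} of a tree is a non-trivial map $X^*\to X_\gamma$ obtained
by applying an extender of the tree to its model $X^*$, and then following a
branch with no further drop or hull step.

\begin{clm}\label{clm:tails}
If $\Uu$ uses $E$ at stage $\alpha$, then $E\rest\iota_\alpha$ is not derived
from a tail map of $\Tt$.
\end{clm}

\begin{clm}[Termination]\label{clm:term}
Some countable stage is final.
\end{clm}

Let $\infty$ be the final stage. Let $P=P_\infty$ and $Q=Q_\infty$, and let
$b^\Uu$ and $b^\Tt$ be the branches leading to them.

\begin{clm}\label{clm:impure}
Let $X\in\{P,Q\}$ be a premouse whose branch is not pure. Then $X$ is not an
abstract iterate of $M$. If the branch drops and ends at degree $n$, then $X$
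is $n$-sound but not $(n+1)$-sound, and the tail map starting at the last
drop is determined by $X$.
\end{clm}
\begin{proof}
Let $i:X^*\to X$ be the map of the branch from its last drop on, or from just
after its hull step if there is no drop. Let $n$ be its degree.

If there is a drop, then $X^*$ is $(n+1)$-sound and
$\rho_{n+1}^{X^*}\leq\crit(i)$. By Lemmas \ref{lem:basic} and \ref{lem:pres}
at degree $n$, $X^*$ is the degree $n$ solid core of $X$, and $i$ is the
uncollapse. Since $i$ is not the identity, $X$ is not $(n+1)$-sound. So $X$
determines $n$, and hence $i$.

For the first assertion we may now assume, by (I1), that $n=k$. Whether or
not there is a drop, $X^*$ is then good, and all critical points along $i$
are at least $\zeta=\zeta^{X^*}$; for a hull step this uses (I2). So $X$ has
the same ordinal $\zeta$, the same subsets of $\zeta$ and the same solid core
as $X^*$. In particular $\zeta^X$ is an $X$-cardinal, which by (I3) settles
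the non-cardinal case. In the cardinal case, Claim \ref{clm:close} and Fact
\ref{fact:close} give $\rho^X=\zeta$. So $X$ is good, and (I1) applies.
\end{proof}

\begin{clm}\label{clm:pure}
If $P=Q$, then $b^\Uu$ and $b^\Tt$ are not both pure.
\end{clm}
\begin{proof}
Suppose otherwise, and let $\zeta=\zeta^P$. Call an ordinal \emph{small} if
it is at most some $P$-cardinal below $\zeta$. Let $\alpha$ be the least
stage which is final or at which $\iota_\alpha$ is not small.

Consider either tree $\Xx$. Call an extender on $b^\Xx$ \emph{low} if its
critical point is below $\zeta^N$, where $N$ is the model to which it is
applied. An extender which is not low leaves $\zeta^N$ unchanged, and
critical points increase along the branch. So the low extenders come first,
and the others have critical points $\geq\zeta$. Let $\beta^\Xx$ be the node
at which the first of the others is applied, or $\infty$ if there is none. By
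Lemma \ref{lem:pres}, the model at $\beta^\Xx$ has the same ordinal $\zeta$,
the same solid core and the same cardinals below $\zeta$ as $P$.

A low extender $E$ has exchange ordinal at most $i_E(\crit(E))$, and the rest
of the branch sends $i_E(\crit(E))$ to a $P$-cardinal below $\zeta$. So low
extenders are used before stage $\alpha$. They are cofinal among the moves of
$\Xx$ before $\beta^\Xx$, so $\Xx$ makes no move in $[\alpha,\beta^\Xx)$. If
$\beta^\Xx$ is not final, then the exchange ordinal of $\Xx$ there exceeds a
critical point which is $\geq\zeta$. A hull step there would have exchange
ordinal exactly $\zeta$. So $\beta^\Xx$ is either final, or an extender stage
with $\iota_{\beta^\Xx}>\zeta$. In both cases $\alpha\leq\beta^\Xx$.

Hence $\alpha$ is pure in both trees, $H^{P_\alpha}=H^P=H^{Q_\alpha}$, and
(\ref{eq:rule}) holds by the choice of $\alpha$. So $\alpha$ is a hull stage.
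Then $\Uu$ moves at $\alpha$, which forces $\alpha=\beta^\Uu$. But
$\beta^\Uu$ is not a hull stage.
\end{proof}

By (I1) and Claim \ref{clm:impure}, $Q$ is not sound. Therefore $P\ins Q$,
and $P$ is a premouse. Suppose that $b^\Uu$ is pure or drops. Then $P$ is not
sound either, so $P=Q$. By Claims \ref{clm:impure} and \ref{clm:pure}, both
branches drop, and their last tail maps are equal. This contradicts Claim
\ref{clm:tails}.

So $b^\Uu$ has a hull step, say at stage $\alpha$, and has no drop. Let
$\zeta=\lambda_\alpha$, and let $t=t^{Q_\alpha}$, coded as a subset of
$\zeta$. Then $t\notin Q_\alpha$, and $t$ is $\rSigma_{k+1}$ over
$P_{\alpha+1}=H^{Q_\alpha}$. The branch map from $P_{\alpha+1}$ to $P$ is the
identity on $\zeta$. By (I2) and Lemma \ref{lem:pres},
\begin{equation}\label{eq:t}
\zeta^P=\zeta\quad\text{and}\quad t\text{ is }\rSigma_{k+1}\text{ over }P.
\end{equation}

\begin{clm}\label{clm:after}
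There is $\alpha'\in\{\alpha+1,\alpha+2\}$, pure in $\Tt$, such that
$t\notin Q_{\alpha'}$, the exchange ordinals of $\Tt$ before $\alpha'$ are
below $\zeta$, and its extenders from $\alpha'$ on have index above $\zeta$.
\end{clm}
\begin{proof}
If $Q_\alpha|\zeta$ is passive, let $\alpha'=\alpha+1$. Otherwise $\Tt$ uses
$F=F^{Q_\alpha|\zeta}$ at stage $\alpha+1$ while $\Uu$ pads, and we let
$\alpha'=\alpha+2$.

In the second case, let $\kappa=\crit(F)$. By Lemma \ref{lem:iterates}(3),
$\kappa=i^\Tt_{0\alpha}(\bar\kappa)$ for some $\bar\kappa$ with
$\bar\kappa^{+M}<\zeta^M$. Let $\beta$ be the first node of the branch to
$\alpha$ such that $i^\Tt_{\beta\alpha}$ is the identity on
$i^\Tt_{0\beta}(\bar\kappa)+1$. Each extender $E$ on the branch to $\beta$
has $\nu(E)\leq i_E(\crit(E))\leq\kappa$, and each later extender on the
branch to $\alpha$ has critical point above $\kappa$. So $F$ is applied to
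$Q_\beta$, which has the same subsets of $\kappa^+$ as $Q_\alpha$. Since
$\kappa^+<\rho_k^{Q_\beta}$, there is no drop, and $\zeta$ is a cardinal of
$Q_{\alpha+2}$. Each subset of $\zeta$ in $Q_{\alpha+2}$ has the form
$i_F(f)(a)$, where $f:[\kappa]^{|a|}\to\pow(\kappa^+)$ is in $Q_\beta$. Both
$f$ and $F$ are in $Q_\alpha$, so this subset can be computed in $Q_\alpha$.
Hence $t\notin Q_{\alpha+2}$.

In both cases, the statement about exchange ordinals follows from
(\ref{eq:rule}). Also $P_{\alpha'}|\zeta=Q_{\alpha'}|\zeta$, and $\zeta$ is a
cardinal of $P_{\alpha'}$. So $\alpha'$ is final or is an extender stage with
$\iota_{\alpha'}\geq\zeta$. The statement about indices now follows from
Claim \ref{clm:normal}(1).
\end{proof}

By Claim \ref{clm:normal}(3), $t\notin Q_\eta$ for all $\eta\geq\alpha'$.
Suppose that such an $\eta$ has degree $n>k$ in $\Tt$. Then the branch to
$\eta$ contains an extender $E$, used at a stage $\geq\alpha'$, after which
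there is no drop. So
$\rho_{k+1}^{Q_\eta}\geq\rho_n^{Q_\eta}\geq\lh(E)>\zeta$. Therefore:
\begin{itemize}
\item[($\dagger$)] For $\eta\geq\alpha'$, $t$ is not definable over a proper
segment of $Q_\eta$. If $\eta$ has degree $>k$ in $\Tt$, then $t$ is not
$\rSigma_{k+1}$ over $Q_\eta$.
\end{itemize}

By (\ref{eq:t}) and ($\dagger$), $P=Q$. By Claim \ref{clm:impure}, $P$ is not
an abstract iterate of $M$, so $b^\Tt$ drops. Its final degree is at least
$k$ because $Q$ is $k$-sound, and at most $k$ by ($\dagger$). Let
$i:Q^*\to Q$ be the tail map starting at the last drop, where
$Q^*\ins Q_\eta$. Then $Q^*$ is $(k+1)$-sound, and
\[ \zeta=\zeta^Q=\rho_{k+1}^{Q^*}\leq\crit(i). \]
So $\eta\geq\alpha'$, by Claim \ref{clm:after}. By Claim \ref{clm:close} and
Fact \ref{fact:close}, $t$ is $\rSigma_{k+1}$ over $Q^*$. But since there is
a drop here, either $Q^*\pins Q_\eta$ or $\eta$ has degree $>k$. This
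contradicts ($\dagger$), and proves the theorem.
\end{proof}

\subsection{Iterability, closeness and comparison termination}
\label{sec:routine}

It remains to prove Claims \ref{clm:normal}--\ref{clm:term}. These are the
usual arguments, with hull steps taken into account.

\begin{proof}[Proof of Claim \ref{clm:normal}]
We argue by induction on stages. After stage $\beta$ the two models agree
below $\lambda_\beta$, and in a tree which moved, $\lambda_\beta$ is a
cardinal or the height of the new model. It is the height only if the tree
used an extender $E$ with $\iota_\beta=i_E(\crit(E))$, and applied it to a
model with largest cardinal $\crit(E)$. The active extender of the new model
is then of type 2 or anomalous, and has critical point below $\crit(E)$.

(1) Suppose that $\beta+1$ is an extender stage. Then
$\lambda_\beta\leq\lambda_{\beta+1}$, and there are three possibilities.
\begin{enumerate}[label=(\alph*),noitemsep]
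\item $\lambda_\beta<\lambda_{\beta+1}$. Then $\lambda_\beta$ is a cardinal
of $P_{\beta+1}||\lambda_{\beta+1}$, so $\lambda_\beta\leq\iota_{\beta+1}$.
\item $\lambda_\beta=\lambda_{\beta+1}$ and $\beta$ is a hull stage. Then
only $\Tt$ moves, and $\iota_\beta\leq\iota_{\beta+1}$ because $\iota_\beta$
is a cardinal.
\item $\lambda_\beta=\lambda_{\beta+1}$ and $\beta$ is an extender stage. An
extender used at $\beta+1$ was either passed over at $\beta$, or is a new
active extender as just described. So $\iota_\beta<\iota_{\beta+1}$, except
that equality holds when a new anomalous extender is used.
\end{enumerate}
At a hull stage, monotonicity of $\iota$ follows from (\ref{eq:rule}). After
a hull step at $\beta$, the next move of $\Uu$ uses an extender with index
above $\lambda_\beta$, hence with exchange ordinal $\geq\lambda_\beta$. By
(\ref{eq:rule}) and (I3), $\iota$ is therefore strictly larger at each hull
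stage than at all earlier hull stages. The exception in (c) cannot occur
infinitely often in a row, since critical points decrease. So each value is
taken finitely often. At a limit $\alpha$, the two models agree through
$\sup_{\beta<\alpha}\iota_\beta$, which is a limit of their common cardinals.
So $\iota_\alpha$ is at least this supremum.

(2) It is enough to see that $\lambda_\gamma\geq\nu^*$ for all
$\gamma>\beta$. The ordinal $\lambda_\gamma$ can decrease only at a hull
stage. There, (\ref{eq:rule}) provides a cardinal $\theta$ with
$\nu\leq\theta<\lambda_\gamma$, and $\nu^*\leq\theta$ by induction.

(3) A move at $\gamma$ adds no subset of any $\mu<\lambda_\gamma$, because
the new model agrees with the old one below $\lambda_\gamma$ and has
$\lambda_\gamma$ as a cardinal or as its height. Along a branch with
cofinally many moves, the critical points eventually exceed $\mu$. For the
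second assertion, take $\mu=\nu(E)$ and recall that $E\rest\nu(E)$ is not in
the ultrapower by $E$.

(4) Two extenders used at the same stage are distinct. Suppose that premouse
extenders are used at stages $\beta<\alpha$, and that
$\iota_\beta=\iota_\alpha=\iota$. By (1) and (a)--(c), $\alpha=\gamma+1$ for
a hull stage $\gamma>\beta$. By (\ref{eq:rule}), $\iota<\lambda_\gamma$. So
we are in the non-cardinal case, and (b) holds. If $\Xx$ is a tree which
moved at $\beta$, then (3) gives
$\lambda_\alpha=\lambda_\gamma<\iota^{+X_\gamma}\leq\lambda_\beta$. So the
two extenders have different indices.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:iter}]
We copy $\Uu$ to a padded, essentially $k$-maximal tree $\Ww$ on $M$ via
$\Sigma$, with models $W_\alpha$. We define segments $N_\alpha\ins W_\alpha$
and cardinal-preserving maps $\sigma_\alpha:P_\alpha\to N_\alpha$, starting
with the identity. Each $\sigma_\alpha$ is $n$-lifting, where $n$ is the
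degree of $\alpha$ in $\Uu$. For $n=-1$ this means $\Sigma_0$-elementary,
without squashing. When $\Uu$ uses $E$ at $\alpha$, $\Ww$ uses its image $E'$
under $\sigma_\alpha$; the image of the active extender of $P_\alpha$ is that
of $N_\alpha$. We maintain the usual hypotheses:
\begin{enumerate}[label=(\roman*),noitemsep]
\item The maps $\sigma_\alpha$ commute with the branch maps. If $\alpha$ is
pure in $\Uu$, then it is pure in $\Ww$ and $N_\alpha=W_\alpha$.
\item Suppose that $\Uu$ moves at $\beta<\alpha$, with $\nu,\nu^*$ as in
Claim \ref{clm:normal}(2). Then $\sigma_\alpha$ and $\sigma_\beta$ agree on
$P_\beta||\nu^*$. If the move uses an extender $E$, then
$\kappa<\nu\iff\sigma_\alpha(\kappa)<\nu(E')$.
\end{enumerate}
Type 3 premice require the adjustments common to all copying with
Mitchell-Steel indexing, which we suppress in the
notation.\footnote{See \cite[pp.~1624--1625]{outline} and \cite{recon}. Let
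$\nu=\nu(F^{P_\alpha})$, and extend $\sigma_\alpha$ to a map $\psi$ on
$\Ult(P_\alpha,F^{P_\alpha})$ by the Shift Lemma. If
$\psi(\nu)<\nu(F^{N_\alpha})$, then $F^{P_\alpha}$ is copied to
$F^{N_\alpha}\rest\psi(\nu)$. If $\psi(\nu)>\nu(F^{N_\alpha})$ and $E$ is
indexed strictly between $\nu$ and the height of $P_\alpha$, then $\Ww$ uses
$F^{N_\alpha}$ and then $\psi(E)$. A branch through the inserted node drops
there, so tails of cofinal branches still correspond.}
There are only two situations in which we depart from ordinary copying.

The first is a hull step, say at $\alpha$, with $\zeta=\lambda_\alpha$. Here
$\Ww$ pads, and we put $N_{\alpha+1}=W_\alpha$ and
$\sigma_{\alpha+1}=\sigma_\alpha\circ\pi^{P_\alpha}$. The map
$\pi^{P_\alpha}$ is a $k$-embedding which is the identity on $\zeta$, and all
earlier $\nu^*$ are below $\zeta$ by (\ref{eq:rule}). So (i) and (ii)
persist.

The second arises when an extender $E$, used at a later stage $\xi$, is
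applied at this node $\alpha$. Its critical point $\kappa$ is below $\zeta$,
and $\zeta$ is at most the next exchange ordinal of $\Uu$. By (ii), $E'$ is
applied to the model $W_\alpha$, and we take $\alpha$ as the predecessor in
$\Ww$ too. Since $\sigma_{\alpha+1}$ preserves cardinals, there is no drop in
$\Ww$. By (ii) again, $\sigma_\xi$ and $\sigma_\alpha$ agree on the sets
measured by $E$. If $\Uu$ does not drop, the Shift Lemma applies as usual.

If $\Uu$ does drop, then $\kappa=\iota_\alpha$, and $E$ is applied to the
first $R\pins P_\alpha$ of height $\geq\zeta$ which projects to $\kappa$. Let
$i:W_\alpha\to W_{\xi+1}$ be the ultrapower map. Put
\[ N_{\xi+1}=i(\sigma_\alpha(R)),\qquad
\sigma_{\xi+1}([a,f]^R_E)=i(\sigma_\alpha(f))(\sigma_\xi(a)), \]
where a definable $f$ is moved by moving its defining parameter. Since
$i\circ\sigma_\alpha$ is fully elementary on $R$, \L o\'s's theorem shows
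that this map is lifting at the required degree. On $P_\xi||\lambda_\xi$ it
is given by the formula of the Shift Lemma, so (ii) holds.

We use the same formulas further along such a branch, as long as $\Uu$ does
not drop in model and the critical points are below the image of $\kappa$.
During this time $\Ww$ does not drop, because the image of
$\sigma_\alpha(\kappa)$ is a cardinal of its model. The current segment
$N_\gamma$ projects to that cardinal. So at the first step of any other kind,
$\Ww$ drops to $N_\gamma$, or to the image of the proper segment to which
$\Uu$ drops. From there on the copying is the ordinary one.

The natural lengths in $\Ww$ are non-decreasing, by (ii) and Claim
\ref{clm:normal}(1). So $\Ww$ is essentially $k$-maximal. (Its indices can
decrease: if $E'$ above is superstrong, then $N_{\xi+1}$ has height below
$\lh(E')$.) At a limit stage we give $\Uu$ the branch corresponding to the
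one chosen by $\Sigma$ for $\Ww$, and define the copy map by commutativity.
With at most one exception, each drop in model on this branch is matched by a
drop in $\Ww$, so there are finitely many drops. Each $P_\alpha$ is
wellfounded because it embeds into $N_\alpha$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:close}]
We follow \cite[6.1.5]{fsit}. Let $\Xx$ be the tree in question, so all its
models are premice. We use induction on the stage $\alpha$ at which an
extender $E$ is used. Let $\kappa=\crit(E)$, let $\tau$ be $\kappa^+$ as
computed in $X_\alpha|\lambda_\alpha$, and suppose that $E$ is applied to
$X^*\ins X_\beta$. Let $A$ be a component measure of $E$, coded as a subset
of $\tau$. We must show that $A$ is $\rSigma_1$ over $X^*$.

Suppose first that $A\in X_\gamma$ for some $\gamma\in(\beta,\alpha]$. Then
$A\in X_{\beta+1}$, by Claim \ref{clm:normal}(3). If the move at $\beta$ is a
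hull step, then $A\in X_\beta=X^*$. If it uses an extender and
$\tau<\lambda_\beta$, then $A\in X_\beta||\lambda_\beta\sub X^*$. If it uses
an extender and $\tau=\lambda_\beta$, then $X^*=X_\beta|\lambda_\beta$ is of
type 2. In that case $A\in\Ult(X^*,F^{X^*})$, so $A$ is $\rSigma_1$ over
$X^*$.

Now suppose that there is no such $\gamma$. Let $\gamma\geq\beta$ be least
such that $A$ is $\rSigma_1$ over some active $N\ins X_\gamma$ with
$\crit(F^N)=\kappa$ and $\kappa^{+N}=\tau$. Then $\gamma\leq\alpha$. If
$\gamma=\beta$, then $N\ins X^*$ and we are done. Otherwise $N=X_\gamma$, and
we contradict the minimality of $\gamma$.

If $X_\gamma$ comes from a hull step at $\xi\geq\beta$, then
$\pi^{X_\xi}$ is the identity on $\tau$ and is $\rSigma_1$-elementary. So
$X_\xi$ can replace $N$. If not, there is a tail map $i:N'\to X_\gamma$, with
$N'\ins X_\eta$, whose first extender $G$ is used at a stage $\geq\beta$.
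Then $\kappa<\nu(G)$. Since $\kappa=\crit(F^N)$ is in the range of $i$, it
follows that $\kappa<\crit(i)$, and so $\eta\geq\beta$. As $A\notin X_\gamma$,
the degree of $i$ is $0$. By induction and Fact \ref{fact:close}, $A$ is
$\rSigma_1$ over $N'$. So $N'$ can replace $N$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:tails}]
Take a counterexample with $\alpha$ least. Let $j$ be the tail map, and let
$G$ be its first extender, used at stage $\beta$.

Suppose that $E$ is a premouse extender. Then $E$ and $G$ agree below
$\min(\nu(E),\nu(G))$. If $\nu(E)<\nu(G)$, then $\alpha<\beta$, and Fact
\ref{fact:isc} puts $E\rest\nu(E)$ in
$Q_\beta||\lambda_\beta=P_\beta||\lambda_\beta$. This contradicts Claim
\ref{clm:normal}(3). The case $\nu(G)<\nu(E)$ is symmetric. So $E=G$,
contradicting Claim \ref{clm:normal}(4).

So $E$ is anomalous. Let $R$, $\delta$ and $h$ be as in (\ref{eq:anom}), let
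$\gamma$ be the hull stage they come from, and let $F=F^R$. Then
$F\rest\delta$ is derived from $j$. If $\nu(G)<\delta$, then $\beta<\gamma$
and $G\rest\nu(G)\in R\sub Q_\gamma$, contradicting Claim
\ref{clm:normal}(3). If $\nu(G)>\delta$, then $\beta>\gamma$ and
$F\rest\delta\in P_\beta$, so $F\rest\delta\in P_{\gamma+1}$. This is
impossible, since $F$ collapses the cardinal $\lambda_\gamma$ of
$P_{\gamma+1}$. Hence $G=F$. Write $j=j'\circ i_F$, where $j'$ is the rest of
the tail map, and is the identity on $\delta$.

Let $Y\in R$ be a subset of $[\delta]^m$. We can write $Y$ as a section
$\{b\mid(a,b)\in i_F(A)\}$, for some $a\in[\delta]^{<\om}$ and some $A$
measured by $F$. Then $j'(Y)=\{b\mid(a,b)\in j(A)\}$. Since
$E\rest h(\delta)$ is derived from $j$, (\ref{eq:anom}) gives
\[ h(Y)=j'(Y)\cap[h(\delta)]^m. \]
Taking $Y=[\delta]^1$, we see that $j'(\delta)\geq h(\delta)>\delta$. So $j'$
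is itself a tail map of $\Tt$. The first extender along $h$, restricted to
its exchange ordinal, is derived from $h$ and hence from $j'$. It was used
before stage $\alpha$, contradicting the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:term}]
Suppose that the construction reaches stage $\om_1$. The $\iota_\alpha$ are
unbounded in $\om_1$ and the earlier models are countable, so both trees move
cofinally often. Collapse a countable elementary substructure of a large
$V_\Omega$ containing the construction, and let $\varphi$ be the uncollapse,
with critical point $\kappa$. As usual, $\kappa$ lies on both branches to
$\om_1$, neither branch has a drop or hull step from $\kappa$ on, and both
branch maps from $\kappa$ to $\om_1$ agree with $\varphi$. Moreover
\[ \pow(\kappa)\cap P_\kappa=\pow(\kappa)\cap P_{\om_1}
=\pow(\kappa)\cap Q_{\om_1}=\pow(\kappa)\cap Q_\kappa. \]
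So the two branch maps have the same derived extender, contradicting Claim
\ref{clm:tails}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We record the two consequences through which the theorem is usually applied.

\begin{cor}
If $M$ is $k$-sound and $(k,\om_1+1)$-iterable, then its $(k+1)$st core $C$
is $(k+1)$-sound, $\rho^C=\rho^M$, and the core map sends $p^C$ to $p^M$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, both $M$ and $C=H^M$ are good. Let $\rho=\rho^M$
and $\pi^M(r)=p^M$. Bounded subsets of $\rho$ which are $\rSigma_{k+1}$ over
$C$ lie in $M||\rho\sub C$. So $\rho^C=\rho$ and $p^C\leq r$. If $p^C<r$,
then $\Th^C(p^C,\rho)\in M$ by the minimality of $p^M$. By universality this
theory is in $C$, which is impossible.
\end{proof}

\begin{cor}
Let $M$ be $k$-sound and $(k,\om_1+1)$-iterable. Let $H$ be $k$-sound and
$\rho$-sound, where $\rho\in[\rho_{k+1}^H,\rho_k^H)$ is an $H$-cardinal. Let
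$\pi:H\to M$ be $k$-lifting with $\crit(\pi)\geq\rho$. If $H\notin M$, then
$\rho_{k+1}^H=\rho_{k+1}^M$, $H$ is the $\rho$-core of $M$, and $\pi$ is the
$\rho$-core map.
\end{cor}
\begin{proof}
This is proved in \cite[Theorem 5.2]{inheriting} under the additional
hypothesis that $M$ is $(k+1)$-solid, which Theorem \ref{thm:main} supplies.
\end{proof}

The cited theorem handles the case $H\in M$ with no solidity hypothesis, so
we recover the full condensation theorem of \cite{fsfni}.

Schlutzenberg asks in \cite{fsfni} whether $\om_1$-iterability is enough for
solidity. His proof uses trees of length $\om_1$ both for the termination of
comparisons and for the wellfoundedness of the mouse order. In the proof
above they are used only in Claim \ref{clm:term}. So a positive answer would
follow if this one comparison could be shown to terminate without them.

\end{document}
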